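# A Short Proof of Recursive Character for Cardinality Quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Väänänen proved that for the logic frames generated by quantifiers "there are at least $\aleph_\alpha$ many", recursive compactness implies countable compactness. We give a short, self-contained proof. It uses unordered colourings that depend on a tuple of parameters, in place of cardinal-like orderings and generalized identities. We also give an elementary example of a frame for which the implication fails.

## 1 Introduction

Background on abstract logics and generalized quantifiers can be found in [1]. We write $Q_\alpha$ for the quantifier "there are at least $\aleph_\alpha$ many". Some basic results on compactness are:

- $L(Q_1)$ is countably compact [3] and has a simple complete axiom system [5].
- Countable compactness holds for two-cardinal models of type $(\lambda,\mu)$ if $\mu^{\aleph_0}=\mu\le\lambda$ [7].
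- It is consistent that $L(Q_1,Q_2,\ldots)$ is not countably compact [8].

Shelah and Väänänen [9] proved an implication that holds in ZFC even where compactness itself is unprovable. For all ordinals $0<\alpha_0<\alpha_1<\cdots$, if the frame $L(Q_{\alpha_n})_{n<\omega}$ is recursively compact, then it is countably compact. Our aim is to simplify the proof.

Their argument first reduces the logic to first order logic over models with $\aleph_{\alpha_n}$-like orderings. To keep initial segments small it introduces generalized identities, which carry an order, equivalence relations indexed by points, and bounding functions, together with a notion of embedding. For the consistency of the theory that yields the model, it refers to Schmerl [6].

We keep the outline, in which a colouring that avoids every avoidable configuration controls the definable sets of a Skolem hull. This idea is Shelah's [7], and obtaining the colouring from recursive compactness is the idea of [9]. Replacing quantified formulas by predicates with witnessing functions goes back to Fuhrken [3].

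Our change is to let colours depend on a tuple of parameters. A small definable set is then kept small by the colouring attached to its own parameters, and need not be placed in an initial segment. The orderings, the reduction to them, the bounding functions and the embeddings all disappear. What remains uses only first order compactness and the fact that a finite product of cardinals below an infinite cardinal stays below it.

Section 3 contains the whole proof. Section 4 checks that our hypothesis is no stronger than the one used in [9]. Section 5 gives the example.

## 2 Frames and Compactness

The following notions are from [9]. A *logic frame* is a logic equipped with axioms and rules. A theory is *consistent* if these derive no contradiction from any finite part of it. It is *finitely satisfiable* if each finite part has a model.

**Definition 1.** A logic frame is

1. *complete* if each consistent sentence has a model;
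2. *recursively compact* if each finitely satisfiable theory that is recursive in the axioms and rules has a model;
3. *$(\mu,\omega)$-compact* if each consistent theory of size at most $\mu$ has a model, and *countably compact* if this holds for $\mu=\aleph_0$.

It has *recursive character* if recursive compactness implies countable compactness in every inner model and forcing extension.

A proof of the implication in ZFC therefore establishes recursive character. Note that (2) allows the axioms as an oracle, and that (3) includes completeness.

The axioms for cardinality quantifiers are not written out in [9]. They are obtained from the identities, and the set of identities is the oracle in the proof. We give explicit axioms of this kind below.

## 3 Cardinality quantifiers have recursive character

Fix ordinals $0<\alpha_0<\alpha_1<\cdots$ and put
$$\mathcal L=L(Q_{\alpha_n})_{n<\omega},\qquad \kappa_n=\aleph_{\alpha_n},\qquad \lambda=\sup_n\kappa_n .$$
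The letters $p,u,v$ denote finite tuples.

**Definition 2.**

1. A *colouring* is a model of the sentences
$$Q_{\alpha_n}x\,P_n(x),\qquad \forall p\,\neg Q_{\alpha_n}y\,U_n(p;y),\qquad \forall p\,\forall u\ U_n(p;f_n(p;u))$$
for $n<\omega$. There is one symbol $U_n$ for each length of $p$, and one symbol $f_n$ for each pair of lengths. The colouring is *standard* if its universe is $\lambda$ and $P_n=\kappa_n$ for all $n$.

2. A *configuration* is a sentence $\exists x_1\ldots\exists x_m\,\delta$, where $\delta$ is a conjunction of formulas
$$P_n(x_i),\qquad x_i\ne x_j,\qquad f_n(p;u)=f_n(p;v).$$
Here $p,u,v$ are tuples of the variables, $u$ and $v$ have equal length, and each $x_i$ occurs in some conjunct $P_n(x_i)$.

3. An *identity* is a configuration true in all standard colourings. The set of identities is $\mathrm{ID}$.

4. The theory $\Gamma$ consists of the sentences in (1) and the negations of all configurations outside $\mathrm{ID}$.

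Thus, for each $p$, the map $f_n(p;\cdot)$ colours all finite tuples from a palette $U_n(p;\cdot)$ of size less than $\kappa_n$.

Call a function $h$ on $\lambda^{<\omega}\times\lambda^{<\omega}$ *$n$-small* if each $h(p;\cdot)$ takes fewer than $\kappa_n$ values.

**Lemma 3.** *For each $n$ let $H_n$ be a finite set of $n$-small functions. There is a standard colouring in which $f_n(p;u)=f_n(p;v)$ implies $h(p;u)=h(p;v)$ for all $h\in H_n$.*

**Proof.** For fixed $n$ and $p$, the map $u\mapsto\langle h(p;u):h\in H_n\rangle$ takes fewer than $\kappa_n$ values. Rename these values by distinct ordinals below $\lambda$. Let $f_n(p;\cdot)$ be the resulting map and $U_n(p;\cdot)$ its range. $\Box$

We state the axioms in first order logic with two sorts. The *elements* carry the vocabulary of the $\mathcal L$-formulas. The *indices* carry new copies of the symbols $P_n$ and $f_n$.

For each $\mathcal L$-formula $\psi(x,\vec y)$, where $\vec y$ lists the free variables other than $x$, add relation symbols $R_{n,\psi}(\vec y)$. Add also an element-valued function symbol $g_\psi(i,\vec y)$, where $i$ is an index. Let $\phi^*$ result from $\phi$ by replacing each outermost subformula $Q_{\alpha_n}x\,\psi(x,\vec y)$ by $R_{n,\psi}(\vec y)$.

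A *Skolem term* is an element-valued term built from index variables using the $g_\psi$ and the function and constant symbols of the element sort. In particular, it contains no $f_n$. It is always taken with a list of variables that includes those occurring in it.

**Definition 4.** Let $S$ consist of the universal closures of:

- **(A1)** $\exists x\,\psi^*(x,\vec y)\to\psi^*(g_\psi(i,\vec y),\vec y)$.
- **(A2)** $R_{n,\psi}(\vec y)\to\big(\exists x\,\psi^*(x,\vec y)\wedge\text{“}g_\psi(\cdot,\vec y)\text{ is one-to-one on }P_n\text{”}\big)$.
- **(A3)** For all Skolem terms $t$ and $\vec s$,
$$\neg R_{n,\psi}(\vec s(p))\wedge\psi^*(t(u),\vec s(p))\wedge\psi^*(t(v),\vec s(p))\wedge f_n(p;u)=f_n(p;v)\ \to\ t(u)=t(v).$$
- **(A4)** All identities, read in the index sort.

In the *frame* $\mathcal L$, a derivation of $\phi$ is a first order derivation of $\phi^*$ from $S$.

So $T$ is consistent exactly when $T^*\cup S$ is consistent in first order logic. The sets $S$ and $\mathrm{ID}$ are recursive in each other.

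**Lemma 5.** *Derivable sentences are valid. Hence finitely satisfiable theories are consistent.*

**Proof.** Let $S_0\subseteq S$ be finite and let $M$ be a structure. We may assume that $M$ interprets the vocabulary of all the $\mathcal L$-formulas and terms involved. It suffices to expand $M$ to a model of $S_0$ in which each $\phi^*$ is equivalent to $\phi$.

Take $\lambda$ as the index sort, with $P_n=\kappa_n$. Interpret $R_{n,\psi}$ by $Q_{\alpha_n}x\,\psi$. If $B=\psi(M,\vec a)$ is nonempty, let $g_\psi(\cdot,\vec a)$ map $\lambda$ into $B$ and be one-to-one on the ordinal $\min(\lambda,|B|)$. Otherwise let it be arbitrary. Then (A1) and (A2) hold, and all Skolem terms have values.

For each instance of (A3) in $S_0$, put
$$h(p;u)=t(u)\quad\text{if}\quad M\models\psi(t(u),\vec s(p))\wedge\neg Q_{\alpha_n}x\,\psi(x,\vec s(p)).$$
In all other cases, including tuples of other lengths, give $h$ one fixed value. This function is $n$-small. Apply Lemma 3 to these finitely many functions to interpret the $f_n$. The instances of (A3) in $S_0$ now hold, and (A4) holds because the colouring is standard. $\Box$

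**Proposition 6.** *If $\Gamma$ has a model, then every consistent theory $T$ of size less than $\kappa_0$ has a model.*

**Proof.** Let $\tau$ be the vocabulary of $T$, and restrict $S$ to the formulas and terms arising from $\tau$. There are fewer than $\kappa_0$ Skolem terms.

Let $C\models\Gamma$, and use the members of $D=\bigcup_nP_n^C$ as new index constants. Let $\Delta$ consist of all statements
$$P_n(d),\qquad d\ne e,\qquad f_n(p;u)=f_n(p;v)\quad(u,v\text{ of equal length})$$
about members of $D$ that are true in $C$.

Take a finite part of $\Delta$, enlarged so that it puts each of its constants in some $P_n$. Quantifying the constants existentially gives a configuration true in $C$. Since $C\models\Gamma$, this is an identity, and so it belongs to $S$. By first order compactness, $T^*\cup S\cup\Delta$ therefore has a model $N$.

Let $M$ be the set of values in $N$ of the Skolem terms $t(u)$, for tuples $u$ from $D$. It is a $\tau$-substructure of the element sort, closed under $g_\psi(d,\cdot)$ for $d\in D$. We show by induction on $\phi$ that, for $\vec a$ in $M$,
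$$M\models\phi(\vec a)\iff N\models\phi^*(\vec a).$$
This gives $M\models T$.

Atomic formulas and connectives are immediate. For the quantifiers, the induction hypothesis gives
$$B:=\psi(M,\vec a)=\{b\in M:N\models\psi^*(b,\vec a)\}.$$

*Existence.* If $B\neq\emptyset$, then $N\models\exists x\,\psi^*(x,\vec a)$. Conversely, if this holds, then $g_\psi(d,\vec a)\in B$ for all $d\in D$, by (A1).

*Large sets.* If $N\models R_{n,\psi}(\vec a)$, then (A1), (A2) and $\Delta$ show that $d\mapsto g_\psi(d,\vec a)$ maps $P_n^C$ one-to-one into $B$. So $|B|\ge\kappa_n$.

*Small sets.* Suppose $N\models\neg R_{n,\psi}(\vec a)$. Write $\vec a=\vec s(p)$, and write each $b\in B$ as $t_b(u_b)$, with $p$ and $u_b$ from $D$. By $\Delta$ and (A3), the map
$$b\mapsto\big(t_b,\ f_n^C(p;u_b)\big)$$
is one-to-one. There are fewer than $\kappa_0$ possible first coordinates. The second coordinate lies in $U_n^C(p;\cdot)$, which has size less than $\kappa_n$. So $|B|<\kappa_n$. $\Box$

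**Lemma 7.** *$\Gamma$ is finitely satisfiable.*

**Proof.** Given finitely many configurations outside $\mathrm{ID}$, choose for each a standard colouring in which it fails. Apply Lemma 3 to the functions of these colourings. Witnesses for a configuration in the resulting colouring are witnesses in each of the chosen ones. So all the given configurations fail in it. $\Box$

**Theorem 8** (Shelah–Väänänen). *If the frame $L(Q_{\alpha_n})_{n<\omega}$ is recursively compact, then it is $(\mu,\omega)$-compact for every $\mu<\aleph_{\alpha_0}$. In particular, it has recursive character.*

**Proof.** The theory $\Gamma$ is recursive in $\mathrm{ID}$, hence in the axioms. By Lemma 7 and recursive compactness it has a model. Apply Proposition 6. $\Box$

By Lemma 5, the conclusion covers all finitely satisfiable theories of size less than $\aleph_{\alpha_0}$.

## 4 The comparison with generalized identities

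This section is not used in the proof. It shows that our oracle is computable from that of [9], and that our axioms meet the description given there.

In [9] one considers systems $\mathcal F$ of functions on finite sets of ordinals. A system has functions $F_{n,a}$ for $a<\kappa_n$, each with fewer than $\kappa_n$ values, and functions $h_n$ with values in $\kappa_n$. A *generalized identity* is a finite linear order with finitely many demands on its points $a$ and subsets $x,y$, of the forms
$$a<\kappa_n,\qquad h_n(x)\le a,\qquad F_{n,a}(x)=F_{n,a}(y).$$
A system *realizes* it if some order-preserving map into $\lambda$ meets the demands. The set $\mathcal I(\vec\alpha)$ consists of those realized in every system. A *fundamental function* is a system realizing no others.

The definition in [9] has some slips, and the above is our reading of it. We let the functions act on all finite subsets of $\lambda$. As in [4], a realization must preserve equalities of colours, but need not preserve inequalities.

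**Proposition 9.** *From a configuration $\sigma$ one can compute a finite set $G(\sigma)$ of generalized identities such that $\sigma\in\mathrm{ID}$ if and only if $G(\sigma)$ meets $\mathcal I(\vec\alpha)$.*

**Proof.** Write $\overline p$ for the set of entries of $p$. Add a variable $a_{n,p}$ for each $f_n(p;\cdot)$ occurring in $\sigma$. Consider all arrangements of the variables on a line, with coincidences allowed, such that:

- the inequalities of $\sigma$ hold;
- for each conjunct $f_n(p;u)=f_n(p;v)$, the concatenations $pu$ and $pv$ have the same order pattern.

Each arrangement gives a member of $G(\sigma)$. Its demands are $x_i<\kappa_n$ for each conjunct $P_n(x_i)$ and, for each conjunct $f_n(p;u)=f_n(p;v)$,
$$a_{n,p}<\kappa_n,\qquad h_n(\overline p)\le a_{n,p},\qquad F_{n,a_{n,p}}(\overline{pu})=F_{n,a_{n,p}}(\overline{pv}).$$

Given a system $\mathcal F$, let $f_n(p;u)$ code the order pattern of $pu$ together with $F_{n,h_n(\overline p)}(\overline{pu})$. This defines a standard colouring $C_{\mathcal F}$. If $\sigma$ holds in it, then setting $a_{n,p}=h_n(\overline p)$ realizes a member of $G(\sigma)$ in $\mathcal F$. So if $\sigma\in\mathrm{ID}$, every system realizes some member of $G(\sigma)$. Finitely many systems can be combined by taking tuples of the $F_{n,a}$ and maxima of the $h_n$. Hence a single member is realized in all systems.

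Conversely, take a standard colouring, and rename colours so that each palette $U_n(p;\cdot)$ is bounded in $\kappa_n$. Let $\ell$ bound the lengths of the tuples in $\sigma$. Choose $h_n(x)<\kappa_n$ above the palettes of all $p\in x^{\le\ell}$. Let $F_{n,a}(z)$ be the table of values $\min(f_n(p;u),a)$ for $p,u\in z^{\le\ell}$, indexed by the positions of the entries in $z$. There are at most $|a|+\aleph_0<\kappa_n$ such tables, so this is a system. In any realization of a member of $G(\sigma)$, the relevant colours lie below $a_{n,p}$, and equality of the tables gives $f_n(p;u)=f_n(p;v)$. Thus $\sigma$ holds in the colouring. $\Box$

So $\mathrm{ID}$ and $\Gamma$ are recursive in $\mathcal I(\vec\alpha)$. The proof also shows that $C_{\mathcal F}\models\Gamma$ whenever $\mathcal F$ is a fundamental function.

In [9] the axioms are valid sentences of $\mathcal L$ itself, used with first order logic. Craig's device [2] puts ours in that form. For each derivation $d$ of a sentence $\phi$, take the axiom $\phi\wedge\theta_d$, where $\theta_d$ is a first order validity coding $d$.

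This set is recursive in $\mathrm{ID}$. It also computes $\mathrm{ID}$: to test $\sigma$, ask about a derivation of a tautology that lists $\sigma$ as an idle premise. It yields every sentence derivable in our frame, so Theorem 8 holds for it too. Finally, it has the properties that [9] states for its axioms. It is sound, it is complete if a fundamental function exists, and it is recursively enumerable if $\mathcal I(\vec\alpha)$ is.

## 5 A frame without recursive character

A recursively compact frame that is not countably compact is built in [9] from stationary set quantifiers. We do not reprove the result about those quantifiers. For the existence of such a frame alone, a more artificial logic, not closed under relativization, is enough.

List the arithmetical members of $2^\omega$ as $r_0,r_1,\ldots$, in the order of their defining formulas. Add to first order logic new sentences $q_0,q_1,\ldots$, where $M\models q_n$ means that $|M|=\aleph_k$ for some $k<\omega$ with $r_k(n)=1$. This condition is second order definable, uniformly in $n$.

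As axioms take those of first order logic, treating the $q_n$ as propositional letters, together with all sentences
$$q_n\to\text{“there are at least }m\text{ elements”}.$$
These axioms are recursive and sound.

**Proposition 10.** *This frame is complete and recursively compact, but not countably compact.*

**Proof.** Let $T$ be recursive and consistent. By Lindenbaum's construction, $T$ together with the axioms has an arithmetical first order completion $T'$.

If $T'$ has a finite model, then all $q_n$ are false in it, as the semantics requires. Otherwise, the truth values that $T'$ gives to the $q_n$ form some $r_k$, and $T'$ has a model of size $\aleph_k$. In both cases we obtain a model of $T$ in the intended semantics.

Now let $r\in2^\omega$ be non-arithmetical. The theory $\{q_n:r(n)=1\}\cup\{\neg q_n:r(n)=0\}$ has no model. It is finitely satisfiable, since every finite binary string extends to some $r_k$. $\Box$

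Like the proof in [9], the proof of Theorem 8 uses the oracle allowed by Definition 1. The oracle is unnecessary when $\mathrm{ID}$ is recursive. We do not know whether it can always be removed.

**Open Question:** Suppose every finitely satisfiable theory of $L(Q_{\alpha_n})_{n<\omega}$ that is recursive without an oracle has a model. Must $\Gamma$ have a model?

## References

[1] J. Barwise and S. Feferman (eds.), *Model-Theoretic Logics*, Springer, 1985.

[2] W. Craig, On axiomatizability within a system, *J. Symbolic Logic* 18 (1953), 30–32.

[3] G. Fuhrken, Skolem-type normal forms for first-order languages with a generalized quantifier, *Fund. Math.* 54 (1964), 291–302.

[4] M. Gilchrist and S. Shelah, Identities on cardinals less than $\aleph_\omega$, *J. Symbolic Logic* 61 (1996), 780–787.

[5] H. J. Keisler, Logic with the quantifier "there exist uncountably many", *Ann. Math. Logic* 1 (1970), 1–93.

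[6] J. H. Schmerl, Transfer theorems and their applications to logics, Chapter V of [1].

[7] S. Shelah, Two cardinal compactness, *Israel J. Math.* 9 (1971), 193–198.

[8] S. Shelah, The pair $(\aleph_n,\aleph_0)$ may fail $\aleph_0$-compactness, in *Logic Colloquium '01*, Lecture Notes in Logic 20, ASL, 2005, 402–433.

[9] S. Shelah and J. Väänänen, Recursive logic frames, arXiv:math/0405016 (2004). Our references are to this version. The abstract of the journal version, *Math. Log. Quart.* 52 (2006), 151–164, states an implication from completeness to countable compactness, which is not treated here.
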